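\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{The up-down numbers are asymptotically log-normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\sigma\in\{+,-\}^N$, let $C(\sigma)$ count the permutations of $N+1$ letters whose rises and falls follow the pattern $\sigma$. We prove that $\log C(\sigma)$ is asymptotically normal with variance of order $N$, both for a uniformly random pattern and for the pattern of a uniformly random permutation. This settles a conjecture of Mallows and Shepp. The limit law holds locally, and for uniform patterns it holds in windows as short as $\exp(-N^{1/40})$. We also obtain an asymptotic formula for $\sum_\sigma C(\sigma)^q$ for every real $q\geq0$, and determine both tails of the distribution. The upper tail has an analytic rate function at speed $N$, and the lower tail has a linear rate function at speed $N/\log N$.
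\end{abstract}

\maketitle

\section{Introduction}

The \emph{signature} of a permutation $a_1\ldots a_{N+1}$ is the word $\sigma\in\{+,-\}^N$ formed by the signs of the differences $a_{i+1}-a_i$. Write $C(\sigma)$ for the number of permutations with signature $\sigma$, and put
$$p(\sigma)=\frac{C(\sigma)}{(N+1)!}.$$
Thus $p(\sigma)$ is the chance that $N+1$ independent uniform variables on $[0,1]$ rise and fall according to $\sigma$. The integers $C(\sigma)$ are known as the up-down numbers, or as the descent set statistic. They also count standard tableaux of ribbon shape, and they form the flag $h$-vector of the Boolean lattice.

The extreme values are classical. The least is $1$. The greatest belongs to the alternating signatures \cite{Niven,Bruijn}, for which $p(\sigma)$ has order $(2/\pi)^N$ \cite{Andre}. Asymptotic formulas are also available for periodic and nearly periodic signatures \cite{BHR,Luck}. Much less is known about how the $2^N$ values are spread between the extremes. Mallows and Shepp \cite{MS} studied the second moment $\sum_\sigma p(\sigma)^2$, and conjectured that the logarithm of the up-down numbers, suitably normalised, has a limiting distribution. Luck \cite{Luck} examined the same distribution by the methods of statistical physics. He found numerically that a typical signature has $p(\sigma)\approx e^{-0.806N}$, and he described the moments by a multifractal spectrum.

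We prove that the limiting distribution exists and is Gaussian. The signature can be drawn uniformly, or as the signature of a random permutation, and both choices belong to a one-parameter family of laws which we treat together. We prove a local limit theorem for each of these laws (theorem \ref{thmlocal}), and a much finer one for the uniform law (theorem \ref{thmfine}). We also establish the multifractal description of the large values, in the form of an asymptotic equivalence, and find what replaces it for the small values (theorem \ref{thmtails}).

The proofs rest on two estimates for the interaction between distant parts of a signature. The first is an upper bound: $p(\sigma)$ factorises across any $k$ consecutive runs, with a relative error which is exponentially small in $k$ and uniform in the lengths of the runs. Such a factorisation was put forward as an approximation by Brown, Fink and Willbrand \cite{BFW}, who proved a one-sided inequality for an overlap of one run. A related result of Tarrago \cite{Tarrago} gives the asymptotic independence of distant entries of a permutation with a fixed signature. The second estimate is a lower bound, obtained by writing the interaction of two signs as the volume of a polytope. It is responsible for the fine form of the limit theorem.

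The results are stated in \S2. The two estimates are established in \S3, and the theorems are deduced from them in \S4.

\section{Statement of results}

All logarithms are natural unless a base is shown.

\subsection{Moments}
For a complex number $s$, let
$$Z_N(s)=\sum_{\sigma\in\{+,-\}^N}p(\sigma)^s .$$
In particular $Z_N(0)=2^N$ and $Z_N(1)=1$. For an integer $q\geq2$, the number $Z_N(q)$ is the probability that $q$ independent random permutations share a signature.

\begin{thm}\label{thmmoments}
There are functions $\Lambda$ and $A>0$, infinitely differentiable on $[0,\infty)$ and real analytic on $(0,\infty)$, such that for each $q\geq0$
$$Z_N(q)=A(q)\,e^{N\Lambda(q)}\big(1+O(e^{-\varepsilon N})\big)$$
with some $\varepsilon=\varepsilon(q)>0$. Moreover $\Lambda''(q)>0$ for all $q\geq0$, and $\Lambda'(q)\to-\log(\pi/2)$ as $q\to\infty$.
\end{thm}

The range $q\geq0$ cannot be enlarged, since $Z_N(q)\geq (N+1)!^{-q}$. We write
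$$\alpha_q=-\Lambda'(q),\qquad v_q=\Lambda''(q).$$

\subsection{The log-normal law}
Let $\PP_{N,q}$ be the law which gives the signature $\sigma$ the probability $p(\sigma)^q/Z_N(q)$. It is uniform for $q=0$, and for $q=1$ it is the law of the signature of a random permutation.

\begin{thm}\label{thmlocal}
Let $q\geq0$. Under $\PP_{N,q}$, the random variable
$$\frac{\log C(\sigma)-\log (N+1)!+\alpha_qN}{\sqrt{v_qN}}$$
converges in distribution to a standard normal variable. Furthermore, for each fixed $\eta>0$, uniformly in $x\in\R$,
\begin{equation}\label{local}
\PP_{N,q}\big(x\leq\log p(\sigma)\leq x+\eta\big)
=\frac{\eta}{\sqrt{2\pi v_qN}}\Big(e^{-(x+\alpha_qN)^2/(2v_qN)}+o(1)\Big).
\end{equation}
\end{thm}

For the uniform law, the window can shrink faster than any power of $N$.

\begin{thm}\label{thmfine}
For $q=0$, formula \eqref{local} holds uniformly in $x\in\R$ and in $\eta$ satisfying $\exp(-N^{1/40})\leq\eta\leq1$.
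\end{thm}

So every real number in the bulk of the distribution agrees with some up-down number to within a relative error $O(\exp(-N^{1/40}))$. The same proof shows that the leading digits of the up-down numbers follow Benford's law.

\begin{cor}\label{corbenford}
For an interval $I\subset[0,1]$, the proportion of $\sigma\in\{+,-\}^N$ such that the fractional part of $\log_{10}C(\sigma)$ lies in $I$ is $|I|+O(\exp(-N^{1/40}))$, uniformly in $I$.
\end{cor}

\subsection{The two tails}
By theorem \ref{thmmoments}, the map $q\mapsto\alpha_q$ is a decreasing bijection from $(0,\infty)$ onto $(\log(\pi/2),\alpha_0)$.

\begin{thm}\label{thmtails}
{\rm(i)} Let $\log(\pi/2)<\alpha<\alpha_0$, and define $q>0$ by $\alpha_q=\alpha$. Then
$$\#\{\sigma\in\{+,-\}^N:p(\sigma)\geq e^{-\alpha N}\}\sim\frac{A(q)}{q\sqrt{2\pi v_qN}}\;e^{N(\Lambda(q)+q\alpha)}.$$
{\rm(ii)} Let $\alpha>\alpha_0$. Then
$$\#\{\sigma\in\{+,-\}^N:p(\sigma)\leq e^{-\alpha N}\}=2^{\,N-(\alpha-\alpha_0+o(1))N/\log N}.$$
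\end{thm}

\begin{rem}
The speeds differ because one long run is enough to make $p(\sigma)$ small. A run of length $m$ occurs at a given place with probability about $2^{-m}$, and it divides $p(\sigma)$ by about $m!$. Part (ii) says that there is no essentially cheaper way to produce a small value.
\end{rem}

\section{Two estimates for the up-down numbers}

From now on $c$ and $C$, without an argument, denote positive constants which may change from line to line.

\subsection{Factorisation across runs}
The value $p(\sigma)$ depends only on the composition $w=(r_1,\ldots,r_k)$ which lists the lengths of the maximal runs of equal signs in $\sigma$. We denote it also by $p(w)$, and we set $|w|=r_1+\cdots+r_k$ and $k(w)=k$. The empty composition has $p(\emptyset)=1$. Juxtaposition denotes concatenation.

We use the familiar expression of $p$ as an iterated integral (see for example \cite{ELR}). For $r\geq1$, let $K_r$ be the symmetric integral operator on $[0,1]$ with kernel
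$$K_r(x,y)=\frac{(1-x-y)^{r-1}}{(r-1)!}\,\mathbf 1_{\{x+y<1\}}.$$
This is the probability that $r-1$ uniform variables lie in increasing order between a valley of height $y$ and a peak of height $1-x$. Put $f_w=K_{r_1}\cdots K_{r_k}1$. Integration over the peaks and valleys gives
\begin{equation}\label{integral}
p(w)=\int_0^1f_w,\qquad p(uw)=\langle f_{u^*},f_w\rangle ,
\end{equation}
where $u^*$ is $u$ read backwards and the scalar product is that of $L^2[0,1]$. Let $\mathcal D$ be the set of bounded, nonnegative, nonincreasing functions on $[0,1]$. It contains $K_r(x,\cdot)$ for every $x$, and $K_r\varphi$ for every bounded $\varphi\geq0$. In particular it contains every $f_w$.

\begin{lem}\label{lemsuper}
Let $r$ be the last part of $u$, or the first part of $w$. Then
$$p(u)p(w)\leq p(uw)\leq(r+1)\,p(u)p(w).$$
\end{lem}

\begin{proof}
The first inequality is Chebyshev's inequality for two nonincreasing functions. For the second, we may assume by symmetry that $f_w=K_rg$ with $g\in\mathcal D$. Then
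$$\frac{\sup f_w}{\int f_w}=r\,\frac{\int(1-y)^{r-1}g(y)\,dy}{\int(1-y)^{r}g(y)\,dy}\leq r+1,$$
by Chebyshev's inequality for the functions $1-y$ and $g$ and the probability measure $r(1-y)^{r-1}dy$. Now apply \eqref{integral}.
\end{proof}

Since a single run of length $r$ has probability $1/(r+1)!$, adjoining a part $r$ at either end of a composition multiplies $p$ by a factor between $1/(r+1)!$ and $1/r!$.

Each $K_r$ is comparable on $\mathcal D$ to an operator of rank one, with a constant which does not depend on $r$.

\begin{lem}\label{lemrank}
Let $\ell_r(f)=(r-1)!^{-1/2}\int_0^1(1-x)^{r-1}f(x)\,dx$. For $f,g\in\mathcal D$,
$$\tfrac14\,\ell_r(f)\ell_r(g)\leq\langle f,K_rg\rangle\leq\ell_r(f)\ell_r(g).$$
\end{lem}

\begin{proof}
The upper bound follows from $1-x-y\leq(1-x)(1-y)$. For $x,y\in[0,\frac12]$ we have $4xy\leq x+y$, that is, $1-x-y\geq(1-2x)(1-2y)$. Restrict the double integral to this square, and use
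$$\int_0^{1/2}(1-2x)^{r-1}f(x)\,dx=\frac12\int_0^1(1-x)^{r-1}f(x/2)\,dx\geq\frac12\int_0^1(1-x)^{r-1}f(x)\,dx$$
together with the same inequality for $g$.
\end{proof}

The next proof is the classical contraction argument for positive kernels (cf.\ \cite{Birkhoff}). We fix $\theta=(3/4)^{1/3}$ for the rest of the paper.

\begin{prop}\label{propfactor}
There is an absolute constant $C$ such that, for all compositions $u,u',v,v'$ and every nonempty composition $w$,
$$\Big|\log\frac{p(uwv)\,p(u'wv')}{p(uwv')\,p(u'wv)}\Big|\leq C\theta^{k(w)}.$$
\end{prop}

\begin{proof}
Lemma \ref{lemrank}, applied at one part of $w$, shows that the quotient lies between $1/16$ and $16$. So we may assume that $k(w)\geq3$.

Let $T=K_rK_{r'}K_{r''}$. For bounded $\varphi\geq0$, lemma \ref{lemrank} gives
\begin{equation}\label{triple}
\tfrac14F(x)B(\varphi)\leq T\varphi(x)\leq F(x)B(\varphi),
\end{equation}
where $F(x)=\ell_{r'}(K_r(x,\cdot))$ and $B(\varphi)=\ell_{r'}(K_{r''}\varphi)$. Let $f,g\in\mathcal D$ have positive integrals. By \eqref{triple}, there is an $a>0$ with $a\,Tg\leq Tf\leq16a\,Tg$. If we already know that $ag\leq f\leq bg$, then \eqref{triple} applied to $f-ag$, $bg-f$ and $g$ gives $a'Tg\leq Tf\leq b'Tg$, where
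$$a'=a+\frac{B(f-ag)}{4B(g)},\qquad b'=b-\frac{B(bg-f)}{4B(g)}.$$
Here $a'\geq a$ and $b'-a'=\frac34(b-a)$.

Start from $f_v$ and $f_{v'}$, and apply the operators belonging to $w$ three at a time. The one or two operators which may be left over preserve inequalities. We obtain $af_{wv'}\leq f_{wv}\leq bf_{wv'}$ with
$$b/a\leq1+15\,(3/4)^{\lfloor k(w)/3\rfloor-1}.$$
By \eqref{integral}, both $p(uwv)/p(uwv')$ and $p(u'wv)/p(u'wv')$ lie in $[a,b]$.
\end{proof}

The proposition applies equally to concatenations of signatures with a common middle segment of $k\geq3$ runs. The first and last runs of that segment are then counted as part of the outer factors.

\subsection{The interaction of two signs}
In this subsection $\lambda,\mu,\nu$ are signatures, and $\mu$ has length $n\geq0$. For signs $a,b$, let
$$Q_{ab}=\frac{p(\lambda a\mu b\nu)}{p(\lambda)p(\mu)p(\nu)},\qquad
\Delta(\lambda,\mu,\nu)=\log\frac{Q_{+-}Q_{-+}}{Q_{++}Q_{--}} .$$
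The four numbers $Q_{ab}$ add up to $1$, because $\lambda$, $\mu$ and $\nu$ constrain disjoint sets of independent variables.

Let $\Omega(\mu)\subset[0,1]^{2n+2}$ be the set of sequences of pairs $x_i<x_i'$, for $0\leq i\leq n$, which interlace as follows:
$$x_{i-1}<x_i<x_{i-1}'<x_i'\ \text{ if }\mu_i=+,\qquad
x_i<x_{i-1}<x_i'<x_{i-1}'\ \text{ if }\mu_i=-.$$
Define
$$\delta(\mu)=\frac1{p(\mu)^2}\int_{\Omega(\mu)}(x_0'-x_0)(x_n'-x_n).$$
For example, $\delta(\emptyset)=1/12$.

\begin{prop}\label{propinter}
{\rm(i)} Suppose that the last run of $\lambda$ and the first run of $\nu$ have length one. Then
$$(2n+6)^{-2}\,\delta(\mu)\leq\Delta(\lambda,\mu,\nu)\leq4(n+5)^8\,\delta(\mu).$$
{\rm(ii)} For either sign $a$, we have $\delta(\mu a)\geq(2n+6)^{-2}\delta(\mu)$.

\noindent{\rm(iii)} If $\mu$ has $k\geq3$ runs, then $\delta(\mu)\leq C\theta^k$.
\end{prop}

\begin{proof}
Let $U$ be the last term of a sequence of uniform variables conditioned to have signature $\lambda$, and let $V$ be the first term of one conditioned to have signature $\nu$. Put
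$$F_+(x)=1-F_-(x)=\PP(U<x),\qquad G_-(x)=1-G_+(x)=\PP(V<x).$$
Then $p(\mu)Q_{ab}$ is the integral of $F_a(x_0)G_b(x_n)$ over all $(x_0,\ldots,x_n)$ with signature $\mu$. We compute $D=Q_{-+}Q_{+-}-Q_{--}Q_{++}$ by the continuous Cauchy--Binet formula \cite{Karlin}, which expresses a $2\times2$ minor of a composite kernel as an integral, over ordered pairs, of products of minors. For $x<x'$ and $y<y'$ we have, almost everywhere,
$$\mathbf 1_{x<y}\mathbf 1_{x'<y'}-\mathbf 1_{x<y'}\mathbf 1_{x'<y}=\mathbf 1_{x<y<x'<y'},$$
and symmetrically for a fall. At the left end,
$$F_-(x)F_+(x')-F_+(x)F_-(x')=\PP(x<U<x'),$$
and the right end is similar. Therefore
\begin{equation}\label{det}
D=\frac1{p(\mu)^2}\int_{\Omega(\mu)}\PP(x_0<U<x_0')\,\PP(x_n<V<x_n').
\end{equation}
In particular $D\geq0$. Since $Q_{ab}\leq1$, it follows that
\begin{equation}\label{DDelta}
D\leq\Delta\leq\frac{D}{Q_{++}Q_{--}}.
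\end{equation}
When $\lambda$ and $\nu$ are empty, $D=\delta(\mu)$. Thus (iii) follows from \eqref{DDelta} and proposition \ref{propfactor}.

For the other parts we use the following observation. Consider a subset of $[0,1]^d$ defined by order relations among the coordinates. Adjoin a new coordinate, subject to order relations which can be met at almost every point of the set. Then the volume is divided by at most $d+1$, since each admissible ordering of the old coordinates has at least one extension.

The number $p(\mu)^2\delta(\mu)$ is the volume of such a set in dimension $2n+4$, obtained from $\Omega(\mu)$ by placing one point in $(x_0,x_0')$ and one in $(x_n,x_n')$. In passing to $\mu a$, the latter point serves as one member of the new pair. We must adjoin the other member, and a point between the two. Since $p(\mu a)\leq p(\mu)$, this proves (ii).

Under the hypothesis of (i), the density of $U$ or of $1-U$ has the form $x\mapsto\int_0^{1-x}g$ with $g\in\mathcal D$. It is concave and nonincreasing, and vanishes at $1$, so it lies between $1-x$ and $2$. Hence
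$$\tfrac12|I|^2\leq\PP(U\in I)\leq2|I|$$
for every interval $I\subset[0,1]$, and likewise for $V$. Now $\frac12|I|^2$ is the volume of the set of ordered pairs of points of $I$. The observation therefore gives $Q_{ab}\geq(n+5)^{-4}$ and, by \eqref{det},
$$(2n+6)^{-2}\delta(\mu)\leq D\leq4\delta(\mu).$$
Together with \eqref{DDelta}, this proves (i).
\end{proof}

\section{Proofs}

\subsection{A transfer operator}
We follow the spectral method of Nagaev and of Guivarc'h and Hardy \cite{GH}, and we fix the total length by a generating function, as in Lalley's renewal theory \cite{Lalley}. The run lengths are unbounded and the non-degeneracy conditions need proof, so we give the details.

Give the set of all compositions the metric $d(x,y)=\theta^j$, where $j$ is the number of parts in the longest common prefix of $x\neq y$. Let $\mathcal B$ be the Banach algebra of bounded Lipschitz functions on this set. Its norm $\|\cdot\|$ is the sum of the supremum norm and the Lipschitz constant. Put
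$$S_w(x)=\log p(wx)-\log p(x).$$
If $r$ is the last part of $w$, then lemma \ref{lemsuper} and proposition \ref{propfactor} give
\begin{equation}\label{Sbounds}
0\leq S_w(x)-\log p(w)\leq\log(r+1),\qquad \mathrm{Lip}(S_w)\leq C+\log(r+1).
\end{equation}
Define $\LL_{z,s}f(x)=\sum_{r\geq1}z^re^{sS_r(x)}f(rx)$. Then
$$\LL_{z,s}^kf(x)=\sum_{k(w)=k}z^{|w|}e^{sS_w(x)}f(wx).$$
By \eqref{Sbounds}, $\LL_{z,s}$ is a bounded operator on $\mathcal B$ which is holomorphic in $(z,s)$ for $\operatorname{Re}s>0$ and all $z$. For $|z|<1$ it is also smooth in $s$ on the closed half-plane $\operatorname{Re}s\geq0$, since each derivative in $s$ costs only a factor polynomial in $r$. Every nonempty composition comes from two signatures, so for small $z$
\begin{equation}\label{gf}
1+\frac12\sum_{N\geq1}Z_N(s)z^N=\big((I-\LL_{z,s})^{-1}1\big)(\emptyset).
\end{equation}

Fix $q\geq0$. Let $\rho>0$, with $\rho<1$ if $q=0$, and put $W_k=\sum_{k(w)=k}\rho^{|w|}p(w)^q$. Separating the last part $r$ of $w$, we find that
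\begin{equation}\label{Wbound}
\sum_{k(w)=k}\rho^{|w|}p(w)^q(r+1)^{q+1}\leq W_{k-1}\sum_{r\geq1}\frac{\rho^r(r+1)^{q+1}}{r!^q}\leq CW_k .
\end{equation}
With lemma \ref{lemsuper} this yields $W_jW_k\leq W_{j+k}\leq CW_jW_k$. By Fekete's lemma there is an $R=R(\rho)>0$ with $cR^k\leq W_k\leq R^k$. The function $\log R$ is convex in $\log\rho$, and $R(\rho)/\rho$ is nondecreasing. For $q=0$ we have $R=\rho/(1-\rho)$. In every case, therefore, $R(\rho)=1$ has a unique solution.

Let $|z|=\rho$ and $\operatorname{Re}s=q$. By \eqref{Sbounds} and \eqref{Wbound},
$$\sum_{k(w)=k}\|z^{|w|}e^{sS_w}\|\leq CR^k .$$
Hence $\|\LL_{z,s}^k\|\leq CR^k$, and the operator $f\mapsto\sum_{k(w)=k}f(w)z^{|w|}e^{sS_w}$ is compact. It differs from $\LL_{z,s}^k$ by $O(\theta^kR^k)$ in norm, since $\|f(w\,\cdot)-f(w)\|\leq2\theta^k\|f\|$. So $\LL_{z,s}$ has spectral radius at most $R$ and essential spectral radius at most $\theta R$. As $\LL_{\rho,q}^k1\geq W_k$, the spectral radius of $\LL_{\rho,q}$ is exactly $R$.

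From now on $\rho$ is the solution of $R(\rho)=1$. Then $\LL_{\rho,q}$ is power-bounded and quasi-compact, so the Ces\`aro means of $\LL^k_{\rho,q}1$ converge in $\mathcal B$ to a fixed vector $h\geq c$. The weights
$$m_w(x)=\rho^{|w|}e^{qS_w(x)}h(wx)/h(x)$$
satisfy $\sum_{k(w)=k}m_w(x)=1$ for each $k$, and $\inf_xm_w(x)>0$ for each $w$.

\begin{lem}\label{lemperipheral}
Let $|\omega|=|\zeta|=1$ and $t\in\R$. If $\LL_{\rho\omega,q+it}f=\zeta f$ with $0\neq f\in\mathcal B$, then $t=0$, $\omega=\zeta=1$, and $f$ is a multiple of $h$.
\end{lem}

\begin{proof}
Let $g=f/h$. After scaling, $\sup|g|=1$ and $g(x_n)\to1$ along some sequence $(x_n)$. We have
\begin{equation}\label{average}
\zeta^kg(x)=\sum_{k(w)=k}m_w(x)\,\omega^{|w|}e^{itS_w(x)}g(wx).
\end{equation}
The right-hand side is an average of points of the closed unit disc. So for each fixed $w$,
\begin{equation}\label{align}
\omega^{|w|}e^{itS_w(x_n)}g(wx_n)\longrightarrow\zeta^{k(w)}.
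\end{equation}

Let $w_r$ consist of $j$ ones, the part $r$, and $j$ further ones. Put
$$d_r(j)=\log p(w_{r+1})-\log p(w_r).$$
By proposition \ref{propfactor}, applied on each side of $r$, there are numbers $d_r$ such that $d_r(j)=d_r+O(\theta^j)$ uniformly in $r$. For the same reason
$$S_{w_{r+1}}(x)-S_{w_r}(x)=d_r+O(\theta^j)$$
uniformly in $x$. Also $g(w_{r+1}x)-g(w_rx)=O(\theta^j)$. Divide \eqref{align} for $w_{r+1}$ by \eqref{align} for $w_r$, and let $j\to\infty$. This gives
\begin{equation}\label{phase}
\omega\,e^{itd_r}=1\qquad\text{for all }r\geq1.
\end{equation}

For fixed $j$, we have
$$(r-1)!\,p(w_r)=\iint_{x+y<1}(1-x-y)^{r-1}\varphi(x)\varphi(y)\,dx\,dy,$$
where $\varphi=K_1^j1$ is positive near $0$. These are the moments of a measure on $[0,1]$ whose support contains $1$, so the ratio of consecutive ones tends to $1$. Thus $d_r(j)=-\log r+o(1)$ as $r\to\infty$. By uniformity, $d_r=-\log r+o(1)$ as well. Consequently $d_{r+1}-d_r$ tends to zero and is nonzero infinitely often. Now \eqref{phase} forces $t=0$, and then $\omega=1$.

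Relation \eqref{align} has become $g(wx_n)\to\zeta^{k(w)}$. Comparing $k$ ones with $k+1$ ones for large $k$, we get $\zeta=1$. It follows that $g(wx)=1+O(\theta^{k(w)})$ uniformly in $w$ and $x$. Letting $k\to\infty$ in \eqref{average} gives $g=1$.
\end{proof}

\begin{prop}\label{propZ}
Let $q\geq0$.

\noindent{\rm(i)} On some neighbourhood of $q$ in $\{\operatorname{Re}s\geq0\}$ there are smooth functions $\Lambda$ and $A$, holomorphic where $\operatorname{Re}s>0$ and real for real $s$, such that $A(q)>0$ and
$$Z_N(s)=A(s)e^{N\Lambda(s)}+O\big(e^{N(\Lambda(q)-\varepsilon)}\big)$$
uniformly, for some $\varepsilon>0$.

\noindent{\rm(ii)} For every compact set $T\subset\R\setminus\{0\}$ there is an $\varepsilon>0$ such that $Z_N(q+it)=O(e^{N(\Lambda(q)-\varepsilon)})$ uniformly for $t\in T$.
\end{prop}

\begin{proof}
By lemma \ref{lemperipheral} and the bounds on the spectral radii, $I-\LL_{z,q+it}$ is invertible whenever $|z|\leq\rho$ and $(z,t)\neq(\rho,0)$. At the excluded point, $1$ is an isolated eigenvalue and the rest of the spectrum lies in a smaller disc. This eigenvalue is algebraically simple, by lemma \ref{lemperipheral} and power-boundedness.

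By perturbation theory \cite{Kato}, near $(\rho,q)$ the eigenvalue continues to a simple eigenvalue $\kappa(z,s)$ with spectral projection $\Pi_{z,s}$. Both are as regular as $\LL_{z,s}$. For real $z$ near $\rho$ we have $\kappa(z,q)=R(z)$, so $\partial_z\kappa(\rho,q)\geq1/\rho>0$. Hence $\kappa(z,s)=1$ has a unique root $z(s)$ near $\rho$, which is simple and depends on $s$ with the same regularity. Write $z(s)=e^{-\Lambda(s)}$, with $\Lambda(q)=-\log\rho$.

By compactness there is an $\varepsilon>0$ such that, for all $s$ near $q$, the function \eqref{gf} has no singularity in $|z|\leq\rho e^{\varepsilon}$ except a simple pole at $z(s)$, and is uniformly bounded on the boundary circle. The residue theorem gives (i), with
$$A(s)=\frac{2\,(\Pi_{z(s),s}1)(\emptyset)}{z(s)\,\partial_z\kappa(z(s),s)} .$$
Since $\Pi_{\rho,q}1=h$, we have $A(q)>0$. In case (ii) there is no pole in a disc of radius slightly larger than $\rho$, and Cauchy's estimate applies.
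\end{proof}

\subsection{Proof of theorem \ref{thmmoments}}
On the real axis the functions in proposition \ref{propZ}(i) are determined by the sequence $Z_N$, so they fit together. This gives the asymptotic formula and the regularity. By H\"older's inequality $\Lambda$ is convex, so $v_q\geq0$. The Cauchy--Riemann equations extend by continuity to $\operatorname{Re}s=0$, and so for every $q\geq0$
\begin{equation}\label{taylor}
\Lambda(q+it)=\Lambda(q)-i\alpha_qt-\tfrac12v_qt^2+O(|t|^3).
\end{equation}

Suppose that $v_q=0$. Let $s=q+it$ with $t>0$ small, so that $z(s)=\rho\,e^{i\alpha_qt+O(t^3)}$. The function $\Pi_{z(s),s}1$ is fixed by $\LL_{z(s),s}$. Write it as $gh$, where $\|g-1\|=O(t)$. Choose $x$, depending on $t$, with $|g(x)|\geq(1-t^3)\sup|g|$, and set
$$\zeta_r=e^{it(\alpha_qr+S_r(x))}g(rx)/g(x).$$
The weights $m_r(x)$ decay exponentially in $r$, uniformly in $x$. So the fixed point equation gives $\sum_rm_r(x)\zeta_r=1+O(t^3)$. Since $|\zeta_r|\leq1+O(t^3)$, we deduce that
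$$\sum_rm_r(x)\,|\zeta_r-1|^2=O(t^3).$$
For each fixed $r$, therefore, $\zeta_r=1+o(t)$. But $|g(rx)/g(x)-1|\leq Ct$ with $C$ independent of $r$, and $S_r$ is bounded. It follows that $|\alpha_qr+S_r(x)|\leq C+o(1)$ as $t\to0$. This is impossible for large $r$, because $S_r(x)\leq-\log r!$. Hence $v_q>0$.

Finally, let $M_N$ be the largest value of $p$ on $\{+,-\}^N$. It is attained at the alternating signatures, and $M_N^{1/N}\to2/\pi$ \cite{Niven,Bruijn,Andre}. From $M_N^q\leq Z_N(q)\leq2^NM_N^q$ we get $\Lambda(q)/q\to-\log(\pi/2)$. By convexity $\Lambda'(q)$ has the same limit.\qed

\subsection{Proof of theorem \ref{thmlocal}}\label{seclocal}
Under $\PP_{N,q}$, the characteristic function of $\log p(\sigma)$ is $\chi_N(t)=Z_N(q+it)/Z_N(q)$. By proposition \ref{propZ}(i) and \eqref{taylor},
$$e^{iy\alpha_q\sqrt N}\chi_N(y/\sqrt N)\longrightarrow e^{-v_qy^2/2}$$
for each real $y$. This is the central limit theorem. The same results give a $t_0>0$ such that
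$$|\chi_N(t)|\leq Ce^{-v_qNt^2/4}+Ce^{-\varepsilon N}\qquad\text{for }|t|\leq t_0.$$

Let $\psi$ be a continuous integrable function whose Fourier transform $\widehat\psi(t)=\int\psi(y)e^{-ity}dy$ vanishes outside some interval $[-H,H]$. Then
\begin{equation}\label{inversion}
\E\,\psi\Big(\frac{\log p(\sigma)-x}{\eta}\Big)=\frac{\eta}{2\pi}\int_{|t|\leq H/\eta}\widehat\psi(\eta t)\,e^{-itx}\chi_N(t)\,dt .
\end{equation}
Substitute $t=y/\sqrt N$ and use dominated convergence. The range $|t|\leq t_0$ contributes
$$\frac{\eta}{\sqrt{2\pi v_qN}}\Big(e^{-(x+\alpha_qN)^2/(2v_qN)}\int\psi+o(1)\Big),$$
uniformly in $x$ and in bounded $\eta$. The remaining range can be absorbed into the error term provided that
\begin{equation}\label{minor}
\int_{t_0\leq|t|\leq H/\eta}|\chi_N(t)|\,dt=o(N^{-1/2}).
\end{equation}
For fixed $\eta$ this follows from proposition \ref{propZ}(ii).

The indicator function of $[0,1]$ lies between two functions $\psi$ of this kind whose integrals are arbitrarily close to $1$, for instance those of Beurling and Selberg \cite{Vaaler}. This proves \eqref{local}.\qed

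\subsection{Proof of theorem \ref{thmfine} and corollary \ref{corbenford}}
Here $q=0$, so the signs are independent and unbiased. We need to bound $\chi_N$ at high frequencies.

\begin{prop}\label{prophigh}
There is a $c>0$ such that, for all large $N$,
$$|\chi_N(t)|\leq\exp(-cN^{1/32})\qquad\text{whenever }1\leq|t|\leq\exp(cN^{1/32}).$$
\end{prop}

\begin{proof}
We shall find many well separated pairs of signs whose interaction is just below $1/|t|$. Let $L=\lfloor N^{1/32}\rfloor$, and suppose that $1\leq|t|\leq\theta^{-L/8}$. Mark off $\lfloor N/(3L)\rfloor$ consecutive blocks of $3L$ positions. Call the first $L$ positions of a block its \emph{buffer}.

Within a block, let $i$ be position number $L+3$. Read the signs after $i$ one at a time, and stop as soon as the word $\mu$ read so far satisfies
$$\delta(\mu)\leq L^{-9}/|t| .$$
If this happens after at most $L$ signs, let $j$ be the position which follows $\mu$. Call the block \emph{good} if $j$ is defined, the two signs before $i$ are different, and the two signs after $j$ are different.

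A random word of length $L$ has at least $L/4$ runs with probability $1-O(e^{-cL})$. So by proposition \ref{propinter}(iii), $j$ is defined with probability $1-o(1)$. The blocks are therefore good independently, each with probability at least $1/5$.

In a good block $\mu$ is nonempty, since $\delta(\emptyset)=1/12$. By proposition \ref{propinter}(ii) and the stopping rule, $\delta(\mu)\geq L^{-12}/|t|$. Let $\Delta$ be the interaction of the signs at $i$ and $j$ in the whole signature. By proposition \ref{propinter}(i), whatever the signs in the other blocks,
\begin{equation}\label{window}
L^{-15}\leq|t|\,\Delta\leq1 .
\end{equation}

Call the positions $i,j$ of the good blocks \emph{free}. Changing the signs at free positions does not change which positions are free. Condition on the set of free positions and on all the other signs. The free signs then remain independent and unbiased. Outside an event of probability $O(Ne^{-cL})$, every buffer has at least $L/4$ runs, and we assume that this is so.

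Start with every free sign equal to $+$, and restore the true pairs one block at a time, from left to right. By proposition \ref{propfactor}, applied across the buffer of the current block, the resulting change in $\log p$ depends on the earlier pairs only by $O(\theta^{L/4})$. Hence
$$\log p(\sigma)=\text{const}+\sum_{\text{good blocks }b}\phi_b(\sigma_{i_b},\sigma_{j_b})+O(N\theta^{L/4}),$$
where $\phi_b$ is the value of $\log p$ when all the other free signs are $+$.

For one good block, consider the four points $\zeta_{aa'}=e^{it\phi_b(a,a')}$ of the unit circle. By \eqref{window},
$$|\zeta_{+-}-\zeta_{++}|+|\zeta_{-+}-\zeta_{--}|\geq|e^{it\Delta}-1|\geq\tfrac12L^{-15}.$$
Their mean thus has modulus at most $1-cL^{-30}$. Multiply over the good blocks and remove the conditioning:
$$|\chi_N(t)|\leq\big(1-\tfrac15cL^{-30}\big)^{\lfloor N/(3L)\rfloor}+O(N\theta^{L/8})+O(Ne^{-cL}).$$
Since $N\geq L^{32}$, each term is exponentially small in $L$.
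\end{proof}

Propositions \ref{prophigh} and \ref{propZ}(ii) show that \eqref{minor} holds uniformly for $\eta\geq\exp(-N^{1/40})$. The argument of \S\ref{seclocal} now proves theorem \ref{thmfine}.

By the Erd\H os--Tur\'an inequality \cite{KN}, the error in corollary \ref{corbenford} is at most
$$\frac CH+C\sum_{m=1}^H\frac1m\,\Big|\chi_N\Big(\frac{2\pi m}{\log10}\Big)\Big|$$
for every integer $H\geq1$. Take $H=\lceil\exp(N^{1/40})\rceil$ and apply proposition \ref{prophigh}.\qed

\subsection{Proof of theorem \ref{thmtails}}
(i) Put $Y=\log p(\sigma)+\alpha N$. The number to be estimated equals
$$Z_N(q)\,e^{q\alpha N}\,\E\big[e^{-qY}\mathbf 1_{Y\geq0}\big],$$
where the expectation is taken under $\PP_{N,q}$. By \eqref{local}, the law of $Y$ multiplied by $\sqrt{2\pi v_qN}$ converges to Lebesgue measure on bounded intervals, and it gives uniformly bounded mass to all intervals of length one. So the expectation is asymptotic to $1/(q\sqrt{2\pi v_qN})$. Now apply theorem \ref{thmmoments}.

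(ii) Fix $\varepsilon>0$. For the lower bound, let $m=\lceil(\alpha-\alpha_0+2\varepsilon)N/\log N\rceil$. Suppose that $\sigma$ begins with $m$ pluses, and let $\sigma'$ consist of its last $N-m-1$ signs. By independence, $p(\sigma)\leq p(\sigma')/(m+1)!$. By theorem \ref{thmlocal}, for large $N$ at least half of the words $\sigma'$ have $\log p(\sigma')\leq-(\alpha_0-\varepsilon)N$. Since
$$\log(m+1)!=(\alpha-\alpha_0+2\varepsilon+o(1))N,$$
we obtain at least $2^{N-m-2}$ signatures with $p(\sigma)\leq e^{-\alpha N}$.

For the upper bound, let $\sigma$ be the first $N$ terms of an infinite sequence of independent unbiased signs. Its run lengths $r_1,r_2,\ldots$ are independent, with $\PP(r_i=r)=2^{-r}$. Put $\xi_k=-\log p(r_1,\ldots,r_k)$. Extending a signature decreases $p$, and $r_1+\cdots+r_k\sim2k$ almost surely. So theorem \ref{thmlocal} gives $\xi_k/k\to2\alpha_0$ in probability. By lemma \ref{lemsuper} we have $0\leq\xi_k\leq\sum_{i\leq k}\log(r_i+1)!$, so $\xi_k/k$ is bounded in $L^2$ and converges in mean. Fix $k$ with $\E\xi_k\leq(2\alpha_0+\varepsilon)k$.

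Divide the runs into consecutive groups of $k$. Let $n_j$ be the total length of the $j$th group, and let $\xi^{(j)}$ be its value of $-\log p$. Outside an event of probability $O(e^{-cN})$, the word $\sigma$ meets at most $J=\lceil(1+\varepsilon)N/(2k)\rceil$ groups. The part of the $j$th group which lies in $\sigma$ has some length $l\leq\min(n_j,N)$. Its value of $-\log p$ is at most $\xi^{(j)}$, and also at most $\log(l+1)!\leq n_j\log(N+1)$. By lemma \ref{lemsuper},
$$-\log p(\sigma)\leq Y_1+\cdots+Y_J,\qquad Y_j=\min\big(\xi^{(j)},\,n_j\log(N+1)\big).$$
The $Y_j$ are independent and identically distributed.

Let $0<\beta<\log2$ and $\tau=\beta/\log(N+1)$. Then $e^{\tau Y_1}\leq e^{\beta n_1}$, and $\E[\xi^{(1)}e^{\beta n_1}]$ is finite. From $e^y\leq1+ye^y$ and dominated convergence,
$$\E e^{\tau Y_1}\leq1+\tau\,\E\big[\xi^{(1)}e^{\tau Y_1}\big]=1+\tau\,(\E\xi_k+o(1)).$$
Markov's inequality now gives
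$$\PP\big(p(\sigma)\leq e^{-\alpha N}\big)\leq\exp\Big(-\tau N\big(\alpha-(1+\varepsilon)(\alpha_0+\varepsilon/2)-o(1)\big)\Big)+O(e^{-cN}).$$
Letting $\varepsilon\to0$ and $\beta\to\log2$, we see that this matches the lower bound.\qed

\begin{thebibliography}{99}

\bibitem{Andre} D. Andr\'e, \emph{Sur les permutations altern\'ees}, J. Math. Pures Appl. 7 (1881), 167--184.

\bibitem{BHR} E. A. Bender, W. J. Helton and L. B. Richmond, \emph{Asymptotics of permutations with nearly periodic patterns of rises and falls}, Electron. J. Combin. 10 (2003), R40.

\bibitem{Birkhoff} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{BFW} F. C. S. Brown, T. M. A. Fink and K. Willbrand, \emph{On arithmetic and asymptotic properties of up-down numbers}, Discrete Math. 307 (2007), 1722--1736.

\bibitem{Bruijn} N. G. de Bruijn, \emph{Permutations with given ups and downs}, Nieuw Arch. Wisk. 18 (1970), 61--65.

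\bibitem{ELR} R. Ehrenborg, M. Levin and M. A. Readdy, \emph{A probabilistic approach to the descent statistic}, J. Combin. Theory Ser. A 98 (2002), 150--162.

\bibitem{GH} Y. Guivarc'h and J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 73--98.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{Lalley} S. P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

\bibitem{Luck} J. M. Luck, \emph{On the frequencies of patterns of rises and falls}, Physica A 407 (2014), 252--275.

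\bibitem{MS} C. L. Mallows and L. A. Shepp, \emph{Enumerating pairs of permutations with the same up-down form}, Discrete Math. 54 (1985), 301--311.

\bibitem{Niven} I. Niven, \emph{A combinatorial problem of finite sequences}, Nieuw Arch. Wisk. 16 (1968), 116--123.

\bibitem{Tarrago} P. Tarrago, \emph{Asymptotic independence in large random permutations with fixed descent set}, Electron. J. Probab. 20 (2015).

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\end{thebibliography}

\end{document}
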